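\documentclass{amsart}

\title{Higher Nash blowups of the $A_3$-singularity via Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem*{MainTh}{Main Theorem}
\newtheorem*{Ques}{Question}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Note}[Th]{Notation}

\DeclareMathOperator{\Nash}{Nash}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\begin{abstract}
We give a short proof of Toh-yama's theorem that every higher Nash blowup of the $A_3$-singularity is singular. We describe one affine chart of the blowup by Lagrange interpolation on lattice points, and find a monomial which is not regular on this chart although its square is. Thus the blowup is not even normal. The same chart shows that the normalization has a singular point of type $A_1$. The proof uses neither Gr\"obner bases nor Gr\"obner fans.
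\end{abstract}

\maketitle

\section*{Introduction}

All varieties in this article are defined over $\CC$. The Nash blowup \cite{Nobile} replaces the singular points of a variety by limits of tangent spaces. Its higher versions, due to Oneto--Zatini \cite{OZ} and Yasuda \cite{Yasuda1}, use limits of fat points instead.

\begin{Def}[\cite{Yasuda1}]\label{Nash-definition}
For a quasi-projective variety $X$ and an integer $n>0$, put $N:=\binom{\dim X+n}{n}$. If $p$ is a smooth point of $X$ with ideal $\mathfrak{m}_p$, then $\mathfrak{m}_p^{n+1}$ defines a subscheme $p^{(n)}$ of length $N$. The $n$-th Nash blowup $\Nash_n(X)$ is the closure, with its reduced structure, of
\[
\left\{\, \bigl(p,[p^{(n)}]\bigr) \mid p\in X \text{ is smooth} \,\right\}\subset X\times\Hilb_N(X).
\]
\end{Def}

Yasuda asked whether this construction resolves singularities in a single step.

\begin{Ques}[\cite{Yasuda1}]
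Is $\Nash_n(X)$ smooth for all sufficiently large $n$?
\end{Ques}

He answered this affirmatively for curves, and later proposed the $A_3$-singularity as a counterexample \cite{Yasuda2}. Toh-yama \cite{Tohyama} confirmed the proposal. We reprove that result in the following form.

\begin{MainTh}
For the surface $X=(xy=z^4)\subset\mathbb{A}^3$ and every $n>0$, the variety $\Nash_n(X)$ is singular. More precisely,
\begin{enumerate}
\item $\Nash_n(X)$ is not normal;
\item the normalization of $\Nash_n(X)$ has a singular point of type $A_1$.
\end{enumerate}
\end{MainTh}

Either assertion implies that $\Nash_n(X)$ is singular. Assertion (2) is the one proved in \cite{Tohyama}. We have not seen (1) stated before, and it is the quicker of the two to prove.

Toh-yama's proof starts from Duarte's theorem \cite{Duarte}, which describes the normalization by a Gr\"obner fan. It determines an initial ideal by induction on $n$, and then finds elements of the reduced Gr\"obner basis containing prescribed monomials. The extension to positive characteristic by Duarte and N\'u\~nez-Betancourt \cite{DN} builds on that computation.

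Our proof works directly from Definition \ref{Nash-definition}. Modulo the ideal of a fat point of the torus, monomials are related by the Lagrange interpolation formula on their exponents. Hence a chart of $\Nash_n(X)$ is known once we know where certain Lagrange polynomials vanish. For the $A_3$-singularity, the interpolation nodes can be placed on parallel lines carrying $n+1,n,\ldots,1$ nodes. Everything we need about the Lagrange polynomials then follows from the fact that a non-zero polynomial of degree at most $n$ in one variable cannot have $n+1$ roots.

Several ingredients come from earlier work. Our nodes, and the cone appearing in the proof of (2), are those of \cite{Tohyama} in other coordinates (Remark \ref{comparison}), although no result of that paper is used. The correspondence between fat points and interpolation on exponents is a familiar tool for linear systems of plane curves; see \cite{Dumnicki}. The interpolation lemma is due to Berzolari \cite{Berzolari} and Radon \cite{Radon}. Monomial charts of higher Nash blowups of toric varieties were obtained in \cite{CDG} from minors of a higher Jacobian matrix, and Proposition \ref{chart} is a variant of that description. Ch\'avez-Mart\'inez \cite{Chavez} used these minors, with the same kind of configurations on parallel lines, to show that the normalized $n$-th Nash blowup of the $A_n$-singularity dominates the minimal resolution.

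Section 1 describes the charts for an arbitrary affine toric surface. Section 2 applies the description to the $A_3$-singularity.

\section{Lagrange interpolation and charts of higher Nash blowups}

We begin by fixing the setting.

\begin{Note}
Fix an integer $n>0$ and put $N:=\binom{n+2}{2}$.
\begin{enumerate}
\item Points of the plane are written $(k,d)$. We call $d$ the \emph{height}, and a line on which $k$ is constant a \emph{column}.
\item $\Pi_n$ is the space of complex polynomials in $k,d$ of degree at most $n$. Its dimension is $N$.
\item $\Gamma\subset\ZZ^2$ is a finitely generated submonoid which generates $\ZZ^2$ as a group. We write $t^{(k,d)}:=t_1^kt_2^d$ and put
\[
S:=\CC[\,t^a\mid a\in\Gamma\,],\qquad X:=\Spec S.
\]
The torus $T:=\Spec\CC[t_1^{\pm1},t_2^{\pm1}]$ is a dense open subset of $X$.
\end{enumerate}
\end{Note}

\begin{Def}
A set $D\subset\ZZ^2$ of $N$ points is \emph{poised} if no non-zero element of $\Pi_n$ vanishes on $D$. In this case each $b\in D$ has a unique \emph{Lagrange polynomial} $L_b\in\Pi_n$, equal to $1$ at $b$ and to $0$ on $D\setminus\{b\}$, and
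\begin{equation}\label{Lagrange}
P=\sum_{b\in D}P(b)L_b\qquad\text{for all }P\in\Pi_n.
\end{equation}
\end{Def}

\begin{Lem}[cf.\ \cite{Berzolari}, \cite{Radon}]\label{columns}
Suppose that $D\subset\ZZ^2$ consists of $n+1,n,\ldots,1$ points on $n+1$ distinct columns, taken in any order.
\begin{enumerate}
\item $D$ is poised.
\item Let $b\in D$ and $a\in\ZZ^2\setminus D$. If the column of $a$ contains exactly one point of $D$ fewer than the column of $b$, then $L_b(a)\neq0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $P\in\Pi_n$ vanish on $D$. It has $n+1$ zeros on one column, so it is divisible by the equation of that column. The quotient has degree at most $n-1$ and has $n$ zeros on a second column, so it is divisible by the equation of that column too. Continuing, we find $n+1$ linear factors of $P$. Hence $P=0$.

(2) Replacing $b$ by $a$ only interchanges the numbers of points on two columns. Thus $(D\setminus\{b\})\cup\{a\}$ is poised by (1), and $L_b$ cannot vanish on all of it.
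\end{proof}

Each poised subset of $\Gamma$ gives a chart of $\Nash_n(X)$.

\begin{Prop}\label{chart}
Let $D\subset\Gamma$ be poised, and put
\[
E:=\Gamma\cup\{\,a-b\mid a\in\Gamma\setminus D,\ b\in D,\ L_b(a)\neq0\,\}.
\]
Then $\Nash_n(X)$ has an open subset isomorphic to $\Spec\CC[\,t^e\mid e\in E\,]$.
\end{Prop}

\begin{proof}
We first recall a standard chart of the Hilbert scheme (cf.\ \cite[Section 5]{GLS}). Let $U\subset\Hilb_N(X)$ be the open subscheme of ideals $I$ for which $(t^b)_{b\in D}$ is a basis of $S/I$. Such an ideal, or a family of them over any base ring, is determined by the coefficients in
\[
t^a\equiv\sum_{b\in D}c_{a,b}\,t^b \pmod{I}\qquad(a\in\Gamma).
\]
Conversely, a system of coefficients arises in this way exactly when the linear map $t^a\mapsto\sum_b c_{a,b}t^b$ fixes each $t^b$ with $b\in D$ and its kernel is an ideal. These are polynomial equations in the coefficients, the second condition being $c_{a+a',b}=\sum_{b'\in D}c_{a,b'}c_{a'+b',b}$. Hence $U$ is affine, and the functions $c_{a,b}$ generate its coordinate ring.

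We now evaluate these functions at the fat point $p^{(n)}$ for $p\in T$. Let $f=\sum f_at^a\in S$. In the local analytic coordinates $s_1,s_2$ given by $t_i=p_i\exp(s_i)$, the derivative $\partial_{s_1}^i\partial_{s_2}^jf$ takes the value $\sum f_ap^aa_1^ia_2^j$ at $p$, where $a=(a_1,a_2)$. Therefore
\[
f\in\mathfrak{m}_p^{n+1}\iff\sum_a f_a\,p^aP(a)=0\quad\text{for all }P\in\Pi_n.
\]
Combining this with \eqref{Lagrange}, we obtain
\[
t^a\equiv\sum_{b\in D}L_b(a)\,p^{a-b}\,t^b\pmod{\mathfrak{m}_p^{n+1}}\qquad(a\in\Gamma).
\]
In particular the $N$ monomials $t^b$ span the $N$-dimensional space $S/\mathfrak{m}_p^{n+1}$. So $[p^{(n)}]$ lies in $U$, and its coordinates are $c_{a,b}=L_b(a)p^{a-b}$.

Since $T$ is dense in the smooth locus of $X$, the open subset $\Nash_n(X)\cap(X\times U)$ is the closure of the image of $T$ in the affine scheme $X\times U$. Its coordinate ring is thus the subring of $\CC[t_1^{\pm1},t_2^{\pm1}]$ generated by $S$ and the functions $L_b(a)t^{a-b}$. Those with $a\in D$ are constant, and the assertion follows.
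\end{proof}

\section{Higher Nash blowups of the $A_3$-singularity}

From now on we work with the following monoid and nodes.

\begin{Note}
\begin{enumerate}
\item Let $\Gamma:=\{\,(k,d)\in\ZZ^2\mid d\geq2|k|\,\}$, and put
\[
x:=t^{(-1,2)},\qquad y:=t^{(1,2)},\qquad z:=t^{(0,1)}.
\]
Then $xy=z^4$, and each monomial of $S$ is uniquely of the form $z^j$, $x^iz^j$ or $y^iz^j$ with $i>0$ and $j\geq0$. Hence $X=\Spec S$ is the surface $(xy=z^4)\subset\mathbb{A}^3$.
\item Let
\[
D_n:=\{\,(k,d)\in\Gamma\mid d\leq n\,\}\cup\{\,(k,n+1)\in\Gamma\mid k<0\,\}
\]
(see Figure \ref{D4}).
\end{enumerate}
\end{Note}

\begin{figure}[htbp]
\[
\begin{array}{c|ccccccc}
6&\circ&\circ&\circ&\circ&\circ&\circ&\circ\\
5&&\bullet&\bullet&\circ&\circ&\circ&\\
4&&\bullet&\bullet&\bullet&\bullet&\bullet&\\
3&&&\bullet&\bullet&\bullet&&\\
2&&&\bullet&\bullet&\bullet&&\\
1&&&&\bullet&&&\\
0&&&&\bullet&&&\\ \hline
d\,/\,k&-3&-2&-1&\ 0\ &\ 1\ &\ 2\ &\ 3\
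\end{array}
\]
\caption{Points of $D_4$ ($\bullet$) and of $\Gamma\setminus D_4$ ($\circ$)}\label{D4}
\end{figure}

The columns $k=0,-1,1,-2,2,\ldots$ contain respectively $n+1,n,\ldots,1,0,0,\ldots$ points of $D_n$. Thus Lemma \ref{columns} applies to $D_n$. Let $E_n$ be the set $E$ of Proposition \ref{chart} for $D=D_n$, and put
\[
R_n:=\CC[\,t^e\mid e\in E_n\,].
\]
The fraction field of $R_n$ is $\CC(t_1,t_2)$, because $R_n\supset S$.

\subsection{Non-normality of $R_n$}

\begin{Prop}\label{non-normal}
We have $t_1^2\in R_n$ and $t_1\notin R_n$. In particular $R_n$ is not normal.
\end{Prop}

\begin{proof}
Put $b_0:=(-1,n+1)\in D_n$. The columns $k=-1$ and $k=1$ contain $n$ and $n-1$ points of $D_n$. Hence $L_{b_0}(1,n+1)\neq0$ by Lemma \ref{columns} (2). This gives $(2,0)\in E_n$, so $t_1^2\in R_n$.

Heights are at most $n+1$ on $D_n$ and at least $n+1$ on $\Gamma\setminus D_n$. Hence all elements of $E_n$ have non-negative height. Moreover, a non-zero element of height $0$ has the form $a-b$ with
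\[
a=(i,n+1),\qquad b=(j,n+1),\qquad j<0\leq i,\qquad L_b(a)\neq0,
\]
and so it is a positive multiple of $(1,0)$.

Suppose that $t_1\in R_n$. Then $(1,0)$ is a sum of elements of $E_n$, so it is itself such a difference $a-b$. This forces $a=(0,n+1)$ and $b=b_0$. But $L_{b_0}$ vanishes at the $n+1$ points of $D_n$ on the column $k=0$, and hence on the whole column. This contradicts $L_b(a)\neq0$.
\end{proof}

This already proves that $\Nash_n(X)$ is singular. The next subsection is needed only for the assertion about the normalization.

\subsection{The normalization of $R_n$}

Put $m:=\lfloor n/2\rfloor$ and $q:=2m+1$, and let
\[
C_n:=\{\,(k,d)\in\ZZ^2\mid d\geq0,\ 2k+qd\geq0\,\}.
\]

\begin{Lem}\label{cone}
We have $(-q,2)\in E_n$ and $E_n\subset C_n$.
\end{Lem}

\begin{proof}
The columns $k=m$ and $k=-m-1$ contain $n+1-2m$ and $n-2m$ points of $D_n$. Lemma \ref{columns} (2), applied to $b=(m,n)\in D_n$ and $a=(-m-1,n+2)\in\Gamma\setminus D_n$, gives $(-q,2)\in E_n$.

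Clearly $\Gamma\subset C_n$, and we have seen that heights are non-negative on $E_n$. It remains to show that $2k+qd$ is non-negative at $a-b$ whenever $a\in\Gamma\setminus D_n$, $b\in D_n$ and $L_b(a)\neq0$.

Let $n\geq2$. It suffices to check that the affine function
\[
\ell(k,d):=2k+1+q(d-n-1)
\]
satisfies $\ell\leq0$ on $D_n$ and $\ell\geq0$ on $\Gamma\setminus D_n$. Take $(k,d)\in\Gamma$.
\begin{itemize}
\item If $d\leq n$, then $k\leq m$, so $\ell\leq2m+1-q=0$.
\item If $d=n+1$, then $\ell=2k+1$, which is negative exactly when $(k,d)\in D_n$.
\item If $d=n+2$, then $k\geq-m-1$, so $\ell\geq-2m-1+q=0$.
\item If $d\geq n+3$, then $2k\geq-d$ gives $\ell\geq2m(d-n-1)-n\geq4m-n\geq0$.
\end{itemize}

Let $n=1$. Then $q=1$ and $D_1=\{(0,0),(-1,2),(0,1)\}$, and the form $2k+d$ is the Lagrange polynomial $L_{(0,1)}$. Its value at $a$ is a non-negative integer. If $b\neq(0,1)$, its value at $b$ is $0$. If $b=(0,1)$, its value at $b$ is $1$, and its value at $a$ is at least $1$ since $L_b(a)\neq0$.
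\end{proof}

\begin{Prop}\label{normalization}
The normalization of $R_n$ is isomorphic to $\CC[\xi,\eta,\zeta]/(\xi\eta-\zeta^2)$.
\end{Prop}

\begin{proof}
The monoid $C_n$ is generated by $(1,0)$, $(-q,2)$ and $(-m,1)$. Indeed, subtracting a multiple of $(-q,2)$ brings any element to one of height $0$ or $1$, and these are the points $(k,0)$ with $k\geq0$ and $(k,1)$ with $k\geq-m$. Let $\xi,\eta,\zeta$ be the monomials with these three exponents, in this order. Then $\xi,\zeta$ are algebraically independent and $\eta=\zeta^2/\xi$. So $\CC[C_n]$ is the ring in the statement, which is normal.

By Lemma \ref{cone} we have $R_n\subset\CC[C_n]$, and the two rings have the same fraction field. By Proposition \ref{non-normal} and Lemma \ref{cone}, the ring $R_n$ contains $\xi^2$, $\eta$ and $\zeta^4=\xi^2\eta^2$. Hence $\CC[C_n]$ is integral over $R_n$, and is its normalization.
\end{proof}

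\begin{Rem}\label{comparison}
The monomial $u^\alpha v^\beta$ of \cite{Tohyama} corresponds to $(k,d)=(\beta-\alpha,\,2\alpha-\beta)$. Under this change of coordinates, $D_n$ becomes the set of standard monomials found there. The forms $d$ and $2k+qd$ become the vectors $(2,-1)$ and $(2q-2,\,2-q)$, which span Toh-yama's non-regular cone.
\end{Rem}

We can now conclude the Main Theorem.

\begin{Th}
Let $n>0$. Then $\Nash_n(X)$ is not normal, and its normalization has a singular point of type $A_1$. In particular $\Nash_n(X)$ is singular.
\end{Th}

\begin{proof}
By Lemma \ref{columns} (1) and Proposition \ref{chart}, $\Spec R_n$ is an open subset of $\Nash_n(X)$. It is not normal by Proposition \ref{non-normal}, and its normalization is the $A_1$-singularity $(\xi\eta=\zeta^2)\subset\mathbb{A}^3$ by Proposition \ref{normalization}.
\end{proof}

\end{document}
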